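\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Kernel Low-Rank Approximation Is Equivalent to\\ Sparse Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musco and Woodruff showed that relative-error rank-$k$ approximation of a Gaussian or polynomial kernel matrix is at least as hard as multiplying the data matrix $A\in\R^{n\times d}$ by a dense matrix with $\Theta(k)$ columns. We prove the converse. For these kernels, a $(1+\epsilon)$-approximation can be computed with polylogarithmically many such products and input sparsity time otherwise. The resulting runtime is $\tilde O(\nnz(A)k+(n+d)\poly(k/\epsilon))$ on every input. The previous leading term was $\nnz(A)k/\epsilon$, and it assumed that the rows of $A$ are equally sparse.

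We also extend the hardness result to every kernel that does not depend on the norms of its arguments alone, including the Mat\'ern and Laplace kernels. For kernels as rough as the Laplace kernel, the reduction applies to tall matrices. Among radial kernels, we determine exactly which are hard for every approximation factor. For all of these kernels we give a matching algorithm when $\epsilon$ is constant.
\end{abstract}

\section{Introduction}

Let $a_1,\dots,a_n\in\R^d$ be the rows of a data matrix $A$ with $\nnz(A)$ non-zero entries. Kernel methods access the data through the matrix $K$ with $K_{ij}=\psi(a_i,a_j)$. In this paper, a \emph{kernel} $\psi(x,y)$ is a continuous function of $\norm{x}$, $\norm{y}$ and $x^Ty$ that is positive semidefinite (PSD) in every dimension. Examples are the Gaussian kernel $e^{-\norm{x-y}^2/\sigma}$, the Laplace kernel $e^{-\norm{x-y}/\sigma}$, the Mat\'ern kernels, and the polynomial kernel $(c+x^Ty)^q$ with $c\ge0$. We treat the degree $q$ as a constant.

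\subsection{Low-rank kernel approximation}

Since $K$ is usually too large to form, one looks for $N\in\R^{n\times k}$ with
\begin{align}\label{eq:goal}
\norm{K-NN^T}_F\le\Delta\,\norm{K-K_k}_F,
\end{align}
where $K_k$ is a best rank-$k$ approximation to $K$. The case of most interest is $\Delta=1+\epsilon$.

We write $\pp$ for a quantity bounded by $\poly(k,1/\epsilon,\log(n+d))$, and $\tilde O$ hides powers of $\log(n+d)$. By \emph{input sparsity time} we mean
\[
\tilde O(\nnz(A))+(n+d)\,\pp,
\]
which is enough to approximate $A$ itself \cite{CW13}. A \emph{sparse product} is the multiplication of a submatrix of $A$ or $A^T$ by a dense matrix with $k$ columns. Done directly, it costs $O((\nnz(A)+n+d)k)$. We work in the real RAM model, with unit cost kernel evaluations and polynomial time singular value decompositions.

\subsection{Known algorithms and lower bounds}

Musco and Woodruff \cite[Theorem 1]{MW17a} showed that for the Gaussian, polynomial and linear kernels, an algorithm for \eqref{eq:goal} with any $\Delta$ computes a sparse product of integer matrices. Their proof needs a power series for $\psi$ in $x^Ty$ or $\norm{x-y}^2$, so it does not cover the Laplace or Mat\'ern kernels. Despite recent progress on thin matrix products \cite{AV26}, we know of no algorithm that computes all sparse products in time $\nnz(A)k^{1-\Omega(1)}+(n+d)\poly(k)$, even when $n$ is a large power of $d$. Other hardness results concern very high precision \cite{BIS17} or entrywise transformed products that need not be PSD \cite{SSWZ23}.

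The fastest algorithms for \eqref{eq:goal} treat $K$ as a general PSD matrix. Building on recursive Nystr\"om sampling \cite{MM17}, Musco and Woodruff \cite{MW17b} achieve $\Delta=1+\epsilon$ from $\tilde O(nk/\epsilon^{2.5})$ entries. Bakshi, Chepurko and Woodruff \cite{BCW20} reduce this to $\tilde O(nk/\epsilon)$, and $\Omega(nk/\epsilon)$ entries are necessary \cite{MW17b}. If every row of $A$ has $O(\nnz(A)/n)$ non-zeros, these entries cost $\tilde O(\nnz(A)k/\epsilon)$. In general they can cost far more, because they include a submatrix of order at least $\sqrt n$, which may consist of the densest points. Thus the known upper and lower bounds differ by a factor $1/\epsilon$ and by an assumption on the input.

Input sparsity time is known in various regimes for kernel PCA and for regularized spectral approximation \cite{ANW14,MW17a,AKK20,WZ20,WZ22}. These guarantees do not give \eqref{eq:goal} within input sparsity time.

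\subsection{Our results}

\subsubsection{Lower bounds}

Call $\psi$ \emph{degenerate} if it depends only on $\norm x$ and $\norm y$. Once the norms are known, each entry of $K$ then costs $O(1)$, and \cite{MW17b} runs in input sparsity time. We show that every other kernel is hard.

For $\norm x=\norm y=r$ and $\norm{x-y}=\rho$, put $h_r(\rho)=\psi(x,x)-\psi(x,y)$. Define
\[
\Lambda(\psi)=\sup\left\{\frac{h_r(\rho')/\rho'}{h_r(\rho)/\rho}\;:\;0<\rho<\rho'\le r,\ h_r(\rho)>0\right\}.
\]
We have $\Lambda(\psi)=\infty$ whenever some non-zero $h_r$ is $o(\rho)$ at $0$. This covers the Gaussian kernel, all polynomial kernels, and the Mat\'ern kernels with smoothness $\nu>1/2$. For the Laplace kernel $h_r$ is concave and $\Lambda(\psi)=1$.

\begin{theorem}[Hardness for every non-degenerate kernel]\label{thm:lower}
Let $\psi$ be non-degenerate and $\Delta\ge1$. Let $A\in\mathbb Z^{n\times d}$ and $C\in\mathbb Z^{d\times k}$ have entries in $[-b,b]$, where $b\ge1$ and $k\le\min(n,d)$. Assume that either
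\begin{enumerate}[label=(\roman*),nosep]
\item $\Lambda(\psi)=\infty$, or
\item $n\ge c_\psi\Delta^4(bd)^8$, where $c_\psi$ depends only on $\psi$.
\end{enumerate}
Then $AC$ can be computed from one solution of \eqref{eq:goal} with rank $2k+1$, on a data matrix with $O(n+d)$ rows and columns and $O(\nnz(A)+n+dk)$ non-zeros. The reduction takes $O(\nnz(A)+dk+nk^2+nk\log(bd))$ time and fails with probability at most $1/n$.
\end{theorem}

For sufficiently tall matrices, case (ii) allows $\Delta$ as large as $n^{1/4-\gamma}$ for any fixed $\gamma>0$. For radial kernels $\psi(x,y)=f(\norm{x-y})$, the condition in case (i) cannot be weakened.

\begin{theorem}[Rough kernels are easy for large $\Delta$]\label{thm:rough}
If $\psi$ is radial and non-constant with $\Lambda=\Lambda(\psi)<\infty$, then \eqref{eq:goal} with $\Delta=O(\Lambda^3n\sqrt{\log 2k})$ can be achieved with probability $9/10$ in input sparsity time.
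\end{theorem}

For example, $e^{-\norm{x-y}^p}$ with $0<p\le2$ falls under Theorem~\ref{thm:lower}(i) if $p>1$, and under Theorem~\ref{thm:rough} if $p\le1$.

\subsubsection{Matching algorithms}

Our main result is a converse to the hardness theorem of \cite{MW17a}.

\begin{theorem}[Gaussian and polynomial kernels]\label{thm:main}
Let $\psi$ be a Gaussian kernel or a polynomial kernel of constant degree. For every $A$, $k$ and $\epsilon\in(0,1)$, one can achieve \eqref{eq:goal} with $\Delta=1+\epsilon$ and probability $9/10$, using $\tilde O(1)$ sparse products and input sparsity time otherwise. In particular, the total time is
\[
\tilde O(\nnz(A)k)+(n+d)\poly(k,1/\epsilon,\log(n+d)).
\]
\end{theorem}

Nothing is assumed about the sparsity pattern, the radius of the data, the bandwidth or the spectrum of $K$. Theorems~\ref{thm:lower} and~\ref{thm:main} show that, for every $\epsilon$, approximating these kernel matrices and computing a sparse product have the same complexity. This holds up to logarithmic factors, the additive term, and the distinction between integer and real entries. In particular, the factor $1/\epsilon$ in the query lower bound does not carry over to the leading term of the runtime.

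\begin{theorem}[General kernels]\label{thm:general}
For every kernel, the guarantee of Theorem~\ref{thm:main} can be achieved with $\tilde O(1/\epsilon)$ sparse products and input sparsity time otherwise. If every row of $A$ has at most $s$ non-zeros, it can be achieved in total time $\tilde O(ns(k/\epsilon)^{1/2+\xi})+(n+d)\pp$, for any constant $\xi>0$.
\end{theorem}

The first statement matches Theorem~\ref{thm:lower} for constant $\epsilon$. The second improves the leading term of \cite{BCW20} on equally sparse rows by almost $\sqrt{k/\epsilon}$. It is consistent with the lower bounds, whose instances contain dense rows. Our additive terms are much larger than the $\tilde O(n(k/\epsilon)^{\omega-1})$ of \cite{BCW20}, and we have not optimized them.

\section{Lower bounds}

As in \cite{MW17a}, we turn the rows $a_i$ of $A$ and the columns $c_j$ of $C$ into data points, and read $AC$ from an off-diagonal block of the approximation. To avoid assuming a power series, we place all the points on a sphere.

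For $\norm x=\norm y=r$, write $\psi(x,y)=g_r(x^Ty/r^2)$. Schoenberg's theorem \cite{Sch42} says that $g_r(t)=\sum_{j\ge0}\gamma_jt^j$ on $[-1,1]$, with all $\gamma_j\ge0$. If every $g_r$ is constant, then points of equal norm have equal feature vectors, so $\psi$ is degenerate. Also, $v\mapsto h_r(\sqrt v)=g_r(1)-g_r(1-v/2r^2)$ is non-decreasing and concave on $[0,r^2]$. Throughout this section $\beta=b\sqrt d$, so that $\norm{a_i},\norm{c_j}\le\beta$.

\subsection{Lower bound for smooth kernels}

\begin{proof}[Proof of Theorem \ref{thm:lower} -- Case (i)]
Choose $r,\rho,\rho'$ for which the ratio in the definition of $\Lambda(\psi)$ is some $\Lambda>64\beta^2n\Delta$. These three numbers do not depend on the entries of $A$ or $C$, and we regard them as given. Write $h=h_r$. Since $h(\rho)\le h(\rho')/2$, the mean value theorem gives $\rho_0\in(\rho,\rho')$, likewise independent of the entries, with
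\[
h'(\rho_0)\ge\frac{h(\rho')}{2\rho'}=\frac{\Lambda h(\rho)}{2\rho}.
\]
Extend $a_i/\beta$ and $c_j/\beta$ to unit vectors $\hat a_i$ and $\hat c_j$, using one new coordinate for all the $a_i$ and another for all the $c_j$. The data points are
\[
x_i=\Big(\sqrt{r^2-\rho^2/16},\ \tfrac{\rho}{4}\hat a_i\Big),\qquad
y_j=\Big(\sqrt{r^2-\rho_0^2/16},\ \tfrac{\rho_0}{4}\hat c_j\Big).
\]
The $x_i$ are within distance $\rho$ of each other, so every entry of their block of $K$ is within $h(\rho)$ of $g_r(1)$. Making this block constant gives a matrix of rank at most $2k+1$. Hence every entry of $K-NN^T$ has magnitude at most $\Delta nh(\rho)$.

On the other hand,
\[
\norm{x_i-y_j}^2=v_0-\frac{\rho\rho_0}{8\beta^2}(AC)_{ij}
\]
for a known $v_0$. This lies in $[0,\rho_0^2]$ for every value of $(AC)_{ij}$ in $[-\beta^2,\beta^2]$. On that interval $h(\sqrt v)$ has derivative at least $h'(\rho_0)/(2\rho_0)$, by concavity. So $\psi(x_i,y_j)$ is an increasing function of $(AC)_{ij}$, and consecutive integers give values that differ by at least
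\[
\frac{\rho h'(\rho_0)}{16\beta^2}\ge\frac{\Lambda h(\rho)}{32\beta^2}>2\Delta nh(\rho).
\]
We compute the $nk$ relevant entries of $NN^T$ and decode each one by binary search.
\end{proof}

\subsection{Lower bound for arbitrary kernels}

For the Laplace kernel, the error within the first block above is as large as the signal. We remove most of this error by giving each $x_i$ a private coordinate, which confines the singularity of $\psi$ to the diagonal. We then amplify the signal by repeating the $y_j$.

\begin{proof}[Proof of Theorem \ref{thm:lower} -- Case (ii)]
Fix $r$ such that $g=g_r$ is not constant. Then $g$ is analytic on $(-1,1)$ and $g'(1/2)>0$. Constants below depend on $g$. Put $w=n^{-1/4}$ and
\[
x_i=r\Big(\tfrac1{\sqrt2},\ \tfrac{w}{2\beta}a_i,\ \xi_ie_i,\ 0\Big),\qquad
y_j=r\Big(\tfrac1{\sqrt2},\ \tfrac{1}{2\beta}c_j,\ 0,\ \zeta_j\Big).
\]
Here $e_i\in\R^n$ is a standard basis vector, and the scalars $\xi_i,\zeta_j$ make all norms equal to $r$. Take each $x_i$ once and each $y_j$ exactly $t=\lceil n/(dk)\rceil$ times. This data matrix has the stated size.

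The block of the $x_i$ differs from the constant $g(1/2)$ by $O(1)$ on the diagonal and by $O(w^2)$ elsewhere. Making it constant gives rank at most $2k+1$, since there are only $k$ distinct $y_j$. Thus
\[
\norm{K-NN^T}_F^2=O(\Delta^2(n+n^2w^4))=O(\Delta^2n).
\]
With $\gamma=g'(1/2)w/(4\beta^2)$ we have
\[
\psi(x_i,y_j)=g(1/2)+\gamma(AC)_{ij}+O(w^2).
\]
Since $w\beta^2\le c_\psi^{-1/4}$, the last term is at most $\gamma/4$ in magnitude when $c_\psi$ is large.

Average the rows of $N$ belonging to the copies of $y_j$, and take the inner product with the row of $x_i$. Subtract $g(1/2)$, divide by $\gamma$, and round. If the result is not $(AC)_{ij}$, then the $t$ entries involved contribute at least $t\gamma^2/16$ to the squared error. So the number of wrong entries is
\[
O\big(\Delta^2n/(t\gamma^2)\big)=O(\Delta^2\sqrt n\,b^4d^3k).
\]
We locate the wrong rows by Freivalds' test \cite{Fre79}: multiply the candidate product by a uniform $v\in\{1,\dots,n^2\}^k$ and compare with $A(Cv)$. All of them are found with probability at least $1-1/n$. Recomputing each in $O(dk)$ time costs $O(\Delta^2\sqrt n(bd)^4k^2)=O(nk^2)$ in total.
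\end{proof}

Theorem~\ref{thm:rough} is proved in Appendix~\ref{app:rough}.

\section{An algorithm for general kernels}\label{sec:general}

We follow the outline of \cite{MW17b}. We sample a submatrix of order roughly $\sqrt n$, find its top eigenvectors, and extend them to all the points by regression. The new point is that, if we sample separately within groups of equally sparse rows, then the submatrix can be computed in input sparsity time. This remains true after oversampling by any factor $\pp$.

\subsection{Notation and tools}

We may assume $k,1/\epsilon<n$, since otherwise we can afford to form and factor $K$. ``With high probability'' means with probability $1-(n+d)^{-c}$ for a constant $c$ of our choice. Time bounds hold in expectation, and become worst case bounds by truncation.

Write $\tail_k(M)=\norm{M-M_k}_F$ and $\tau=\tail_k(K)$. Eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are padded with zeros. On PSD matrices, $\tail_k$ and $\norm{\cdot}_F$ are monotone in the Loewner order $\preceq$, and do not increase on passing to a principal submatrix. The entrywise product $\circ$ of PSD matrices is PSD.

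A \emph{sampling matrix} $S$ has $m$ independent columns, each equal to $e_i/\sqrt{m\pi_i}$ with probability $\pi_i$. For any $M$ independent of $S$,
\begin{align}\label{eq:frob}
\E\norm{MS}_F^2\le\norm M_F^2.
\end{align}
We use the following known facts. In the first two, $H=\Phi\Phi^T$, the rows of $\Phi$ are $\phi_i$, $\Sigma=\Phi^T\Phi$, and $\ell_i(\mu)=\phi_i^T(\Sigma+\mu I)^+\phi_i$.

\begin{enumerate}[label=(F\arabic*)]
\item For $\mu=\frac1k\sum_{i>k}\lambda_i(H)$, the scores $\ell_i(\mu)$ sum to at most $2k$. Estimates in $[\ell_i(\mu),3\ell_i(\mu)]$ can be computed with high probability in time $n\pp$ \cite{MM17}, \cite[Lemmas 2 and 4]{MW17b}. The algorithm reads the diagonal of $H$ and, at each of its $O(\log n)$ levels of recursion, entries from $\tilde O(k)$ columns.

\item Let $\tilde\ell_i\ge\ell_i(\mu)$, and let $S$ take a large enough $O(\delta^{-2}\log(n+d)\sum_i\tilde\ell_i)$ samples, or more, with $\pi_i\propto\tilde\ell_i$. By the matrix Bernstein inequality \cite{Tro12}, with high probability $\pm(\Phi^TSS^T\Phi-\Sigma)\preceq\delta(\Sigma+\mu I)$.

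\item Let $Z$ have $r$ orthonormal columns, and let $T$ take $t$ samples proportional to the squared row norms of $Z$. For fixed $C$, $\E\norm{CTT^TZ-CZ}_F^2\le\frac rt\norm C_F^2$. For $t=O(r\log r+r/\eta)$, with probability $0.999$,
\[
\norm{CT(Z^TT)^+-CZ}_F^2\le\eta\norm{C-CZZ^T}_F^2
\]
\cite{DMM08,CW13}.

\item A CountSketch matrix $\Omega\in\R^{d\times w}$ has one non-zero per row. The estimate $x^T\Omega\Omega^Ty$ has mean $x^Ty$ and variance at most $2\norm x^2\norm y^2/w$ \cite{CW13}. Medians of $O(\log(n+d))$ sketches of width $O(\eta^{-2})$ therefore estimate, with high probability, all inner products among $n$ vectors to error $\eta\norm x\norm y$, and all squared distances to relative error $\eta$.

\item For every constant $\xi>0$ and all $m,w\ge t^6$, an $m\times w$ matrix can be multiplied by a $w\times t$ matrix in time $O(mwt^\xi)$. This is Coppersmith's algorithm \cite{Cop82}, applied to blocks of order $t^6$.
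\end{enumerate}

For PSD $X$ and a rank-$r$ orthogonal projection $\Pi$, put $\bar\Pi=I-\Pi$ and define the \emph{excess}
\begin{align}\label{eq:excess}
\ex(X,\Pi)=\tr X_r-\tr(\Pi X)=\sum_{i\ge1}\big(\lambda_i(\bar\Pi X\bar\Pi)-\lambda_{r+i}(X)\big).
\end{align}
By interlacing, every term is non-negative. Thus (compare \cite{Gu15})
\begin{align}\label{eq:spectral}
\norm{\bar\Pi C}_F^2=\tail_r(C)^2+\ex(CC^T,\Pi),\qquad
\norm{\bar\Pi C}_2^2\le\lambda_{r+1}(CC^T)+\ex(CC^T,\Pi).
\end{align}

\begin{lemma}[Stability of the excess]\label{lem:transfer}
Let $X,X'$ be PSD, $\delta\le1$ and $\theta\ge0$. Suppose that $X\preceq(1+\delta)X'+\delta\theta I$, and likewise with $X,X'$ exchanged. For every rank-$r$ projection $\Pi$ and every integer $J\ge1$,
\[
\ex(X,\Pi)\le2\ex(X',\Pi)+3\delta J(\lambda_{r+1}(X)+\theta)+r\lambda_{J+1}(X).
\]
\end{lemma}
\begin{proof}
Let $x_i,x_i'$ be the terms of \eqref{eq:excess} for $X,X'$. The hypotheses give
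\[
x_i\le(1+\delta)(x_i'+\lambda_{r+i}(X'))+\delta\theta-\lambda_{r+i}(X)\le2x_i'+3\delta(\lambda_{r+i}(X)+\theta).
\]
Use this for $i\le J$. The other terms sum to at most $\sum_{i>J}(\lambda_i(X)-\lambda_{r+i}(X))\le r\lambda_{J+1}(X)$.
\end{proof}

\subsection{Computing a large submatrix}

Partition the rows into $L=O(\log 2d)$ \emph{sparsity classes} $I_a$, by rounding the number of non-zeros up to a power of two $s_a\ge1$. With $n_a=|I_a|$ and $z=2\nnz(A)+n$, we have $n_as_a\le z$.

\begin{lemma}[Gram matrix of a sample]\label{lem:gram}
If a set of rows contains at most $R\sqrt{n_a}$ rows from each class $I_a$, where $2\le R\le\pp$, then all inner products among these rows can be computed in input sparsity time.
\end{lemma}
\begin{proof}
We use the heavy/light method of \cite{YZ05}. Fix classes $a,b$ with $m_a,m_b$ selected rows, and put $s=\sqrt{s_as_b}$. Then $m_am_bs\le R^2z$. Let $\alpha_l,\beta_l$ be the fractions of the selected rows in the two classes that are non-zero in coordinate $l$, and put $\nu_l=\sqrt{\alpha_l\beta_l}\le1$. By Cauchy--Schwarz, $\sum_l\nu_l\le s$. Handling coordinate $l$ directly costs $m_am_b\nu_l^2$, so handling all coordinates directly costs at most $m_am_bs$.

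This suffices if $s<R^{22}$, since $m_am_b\le R^2n$. It also suffices if $m_a<R^{22}$, since then $m_am_bs\le R^{23}\sqrt{2zd}\le z+R^{46}d$. The case $m_b<R^{22}$ is symmetric.

Otherwise, handle the coordinates with $\nu_l\le R^{-2}$ directly, at cost at most $z$. At most $R^2s$ coordinates remain. They give a dense product whose three dimensions multiply to at most $R^4z$. Strassen's algorithm \cite{Str69} on blocks of order $R^{22}$ saves a factor $\Omega(R^{22(3-\log_27)})=\Omega(R^4)$.
\end{proof}

\begin{lemma}[Reduction to one approximate multiplication]\label{lem:skeleton}
Let $H$ be a PSD matrix indexed by data points, such that $H_{ij}$ can be computed in time $\pp$ from $i$, $j$ and $a_i^Ta_j$. Put $\tau_H=\tail_k(H)$. Let $r\ge k$ be at most the order of $H$, and let $r,1/\eta\le\pp$. With $\tilde O(1)$ sparse products and input sparsity time, we can compute a sampling matrix $S$ and a matrix $Z$ with $r$ orthonormal columns such that, with high probability:
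\begin{enumerate}[label=(\alph*),nosep]
\item $\norm{HS-HSZZ^T}_F^2\le\norm{(H-H_k)S}_F^2+\eta\tau_H^2$;
\item for every $Y$ and every rank-$r$ projection $\Pi$ with $\Pi Y=Y$,
\[
\ex(H^2,\Pi)\le\eta\tau_H^2+2\norm{Y-HSZ}_F^2;
\]
\item $\norm{S^THS}_2\le2\norm H_F$.
\end{enumerate}
Once the sampling probabilities are fixed, any $\pp$ independent copies of $(S,Z)$ can be drawn within the same bounds.
\end{lemma}
\begin{proof}
Write $H=\Phi\Phi^T$, and let $\Sigma_a$ be the contribution of class $a$ to $\Sigma$. Apply (F1) to the diagonal block of each class. Its regularizer is at most $\sqrt{n_a}\,\tau_H$. Multiplying its scores by $L\sqrt{n_a}$ therefore gives overestimates of its scores for the regularizer $\tau_H/L$. Fix $\delta\le1/8$ with $1/\delta\le\pp$. By (F2), $\pp\sqrt{n_a}$ samples from the class approximate $\Sigma_a$ to within $\delta(\Sigma_a+\tau_HI/L)$.

Let $S$ be the concatenation of these samples. It satisfies \eqref{eq:frob}. Summing over the classes, $\tilde\Sigma=\Phi^TSS^T\Phi$ satisfies
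\[
\pm(\tilde\Sigma-\Sigma)\preceq\delta(\Sigma+\tau_HI)\preceq2\delta(\tilde\Sigma+\tau_HI).
\]
This proves (c). Put $C=HS$ and $B=S^THS$. Conjugating by $\Phi$ and by $S^T\Phi$ gives
\begin{align*}
\pm(CC^T-H^2)&\preceq\delta(H^2+\tau_HH)\preceq2\delta(H^2+\tau_H^2I),\\
\pm(C^TC-B^2)&\preceq2\delta(B^2+\tau_HB)\preceq4\delta(B^2+\tau_H^2I).
\end{align*}
For $i>k$, the $i$th eigenvalue of each of these four matrices is thus $O(\tau_H^2/(i-k)+\delta\tau_H^2)$. Apply Lemma~\ref{lem:transfer} with parameters $8\delta$, $\theta=\tau_H^2$ and $J=\lceil2r/\sqrt\delta\rceil$. For $(X,X')$ equal to either $(H^2,CC^T)$ or $(C^TC,B^2)$, we get
\begin{align}\label{eq:transfer}
\ex(X,\Pi)\le2\ex(X',\Pi)+O(r\sqrt\delta)\tau_H^2.
\end{align}

Compute $B$, which has $n\pp$ entries, by Lemma~\ref{lem:gram}. Subspace iteration \cite[Theorem 1]{MM15} finds $Z$ with $\ex(B^2,ZZ^T)\le\delta r\lambda_{r+1}(B^2)$ in time $n\pp$. Taking the best of $O(\log(n+d))$ runs makes this hold with high probability. By \eqref{eq:transfer}, $\ex(C^TC,ZZ^T)=O(r\sqrt\delta)\tau_H^2$. Choosing $\delta$ to be a small multiple of $(\eta/r)^2$ gives (a).

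If $\Pi Y=Y$, then
\[
\norm{\bar\Pi C}_F^2\le\norm{C-YZ^T}_F^2=\norm{C-CZZ^T}_F^2+\norm{Y-CZ}_F^2.
\]
So $\ex(CC^T,\Pi)\le\ex(C^TC,ZZ^T)+\norm{Y-CZ}_F^2$, and \eqref{eq:transfer} gives (b). To draw several copies, apply Lemma~\ref{lem:gram} once to the union of their samples.
\end{proof}

\subsection{From a subspace to a factorization}

It remains to obtain a PSD approximation from a good column space. Related reductions appear in \cite{CW17,MW17b,BCW20}.

\begin{lemma}[Extracting the factor]\label{lem:finish}
Let $Q\in\R^{n\times\pp}$ have orthonormal columns. Suppose its range contains that of some rank-$k$ projection $\Pi$ with $\ex(K^2,\Pi)\le\epsilon\tau^2$. Given $Q$, we can achieve \eqref{eq:goal} with $\Delta=1+6\epsilon$ and probability $0.999$ in time $(n+d)\pp$.
\end{lemma}
\begin{proof}
Work in an eigenbasis of $K$, with eigenvalues $\lambda_i$. Since $\tr\Pi=k$,
\[
\ex(K^2,\Pi)=\sum_{i\le k}(1-\Pi_{ii})(\lambda_i^2-\lambda_k^2)+\sum_{i>k}\Pi_{ii}(\lambda_k^2-\lambda_i^2).
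\]
Using $\sum_{j\ne i}\Pi_{ij}^2=\Pi_{ii}(1-\Pi_{ii})$ and $(\lambda_i-\lambda_k)^2\le|\lambda_i^2-\lambda_k^2|$, we get
\[
\norm{\Pi K\bar\Pi}_F^2=\frac12\sum_{i\ne j}\Pi_{ij}^2(\lambda_i-\lambda_j)^2
\le2\sum_i\Pi_{ii}(1-\Pi_{ii})(\lambda_i-\lambda_k)^2\le2\ex(K^2,\Pi).
\]
Hence $\norm{K-\Pi K\Pi}_F^2\le(1+3\epsilon)\tau^2$. Note that $\Pi K\Pi$ has the form $QXQ^T$ with $X$ PSD of rank at most $k$.

Put $B=Q^TKQ$ and $e=\norm{K-QBQ^T}_F\le2\tau$. Apply (F3) to $Q\otimes Q$, viewing $K$ as a vector. From $\pp$ entries of $K$, each costing $O(d)$, it gives $\hat B$ with $\norm{\hat B-B}_F\le2\epsilon\tau$. For every $X$, the error
\[
\norm{K-QXQ^T}_F=(e^2+\norm{B-X}_F^2)^{1/2}
\]
changes by at most $2\epsilon\tau$ when $B$ is replaced by $\hat B$. So the PSD matrix $X$ of rank at most $k$ closest to $\hat B$ has error at most $(\sqrt{1+3\epsilon}+4\epsilon)\tau$. We find it, in factored form, from the eigendecomposition of $(\hat B+\hat B^T)/2$.
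\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Lemma~\ref{lem:skeleton} with $H=K$, $r=k$ and $\eta=\epsilon$. By (a), \eqref{eq:frob} and Markov's inequality, $\norm{KS-KSZZ^T}_F=O(\tau)$ with probability $0.999$. By (F3), $O(k\log k+k/\epsilon)$ columns of $K$ then give $Y$ with $\norm{Y-KSZ}_F^2=O(\epsilon)\tau^2$. These columns take $\tilde O(1/\epsilon)$ sparse products. Part (b) and Lemma~\ref{lem:finish} prove the first statement after rescaling $\epsilon$. The total failure probability is below $0.01$.

The sparse products serve only to multiply $A$ by $\tilde O(1)$ batches of $t=\tilde O(k/\epsilon)$ data points. Suppose all rows are $s$-sparse. If $\min(n,s)<t^6$, a batch costs $nst\le(n+d)t^7$ directly. Otherwise, the coordinates used by at most $\sqrt t$ points of the batch cost $O(ns\sqrt t)$ directly. There are at most $s\sqrt t$ other coordinates, and (F5) handles them in time $O(nst^{1/2+\xi})$.
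\end{proof}

\section{Removing $1/\epsilon$ for Gaussian and polynomial kernels}

We now spend the sparse products on the exact projection of the data onto one subspace of dimension $\tilde O(k)$. The subspace is chosen so that the part of $K$ not determined by this projection has norm at most $\pp\tau$. That part then only needs additive error, which we obtain by sketching.

\subsection{Splitting the kernel matrix}

By rescaling, or by appending the coordinate $\sqrt c$ to each point, we may assume that $\psi(x,y)$ is $e^{-\norm{x-y}^2}$ or $(x^Ty)^q$. For $V$ with orthonormal columns, put
\[
P=AV,\qquad U=A-PV^T,\qquad G=UU^T,
\]
and let $p_i,u_i$ be the rows of $P,U$. We never form $U$. We split $K=K^0+K^+$ as follows:
\begin{align*}
\text{Gaussian:}\quad&K^0_{ij}=e^{-\norm{p_i-p_j}^2-\norm{u_i}^2-\norm{u_j}^2},&
K^+&=\sum_{j\ge1}\frac1{j!}\,K^0\circ(2G)^{\circ j};\\
\text{polynomial:}\quad&K^0=(PP^T)^{\circ q},&
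K^+&=\sum_{j=1}^q\binom qj(PP^T)^{\circ(q-j)}\circ G^{\circ j}.
\end{align*}
All terms are PSD. Given $P$ and the row norms of $A$, an entry of $K^0$ costs $\pp$. Comparing term by term gives
\begin{align}\label{eq:derivative}
K^+\preceq2K\circ G\quad\text{(Gaussian)},\qquad
K^+\preceq q\,(AA^T)^{\circ(q-1)}\circ G\quad\text{(polynomial)}.
\end{align}

\begin{lemma}[A subspace that explains $K$]\label{lem:subspace}
With $\tilde O(1)$ sparse products and input sparsity time, we can find $V$ with $\tilde O(k)$ columns such that $\norm{K^+}_F\le\kappa\tau$ with probability $0.98$. Here $\kappa=\poly(k,\log(n+d))$.
\end{lemma}

\subsection{Finding the subspace}

For both kernels, the last step is an ordinary PCA of reweighted data.

\begin{lemma}[Weighted PCA]\label{lem:pca}
Let $Y\in\R^{n\times r}$ have rows $y_i$, let $X\in\R^{n\times d}$, and put $\theta=\tail_k(YY^T\circ XX^T)$. Let $D$ be diagonal with $D_{ii}=\Theta(\norm{y_i})$, and put $\Gamma=X^TD^2X$. Let $\Pi$ project onto the range of $\Gamma\Omega$, where $\Omega$ is Gaussian with $2k+2$ columns. With probability $0.999$,
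\[
\norm{YY^T\circ X\bar\Pi X^T}_F\le\poly(k,r)\,\theta.
\]
\end{lemma}
\begin{proof}
Since $|y_i^Ty_j|=O(D_{ii}D_{jj})$, the left side is
\[
O(\norm{DX\bar\Pi X^TD}_F)=O(\norm{\bar\Pi\Gamma\bar\Pi}_F).
\]
We have $\E\norm{\bar\Pi\Gamma}_F=O(\tail_k(\Gamma))$ by \cite[Theorem 10.5]{HMT11}. It thus suffices to bound $\tail_k(\Gamma)$, and by monotonicity we may take $D_{ii}=\norm{y_i}$.

For a unit vector $g\in\R^r$, put $\Gamma_g=X^T\diag(Yg)^2X$. Its non-zero eigenvalues are those of $Ygg^TY^T\circ XX^T\preceq YY^T\circ XX^T$. So $\tail_k(\Gamma_g)\le\theta$. Since $\Gamma=\sum_{l=1}^r\Gamma_{e_l}$, we get $\tail_{kr}(\Gamma)\le r\theta$.

Next suppose $\lambda=\lambda_{k+1}(\Gamma)>0$. Let $O$ hold the top $k+1$ eigenvectors of $\Gamma$, scaled so that $O^T\Gamma O=I$. With $x_i$ the rows of $X$, the vectors $v_i=\norm{y_i}O^Tx_i$ satisfy $\sum_iv_iv_i^T=I$. Put $\xi=1/(2(k+1)\sqrt r)$, and call $i$ bad for $g$ if $|g^Ty_i|<\xi\norm{y_i}$. For uniform $g$ on the sphere this has probability at most $\xi\sqrt r$. Hence there is a $g$ whose bad indices have $\sum\norm{v_i}^2\le1/2$. For this $g$ we have $O^T\Gamma_gO\succeq\frac{\xi^2}2I$, and so
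\[
\theta\ge\lambda_{k+1}(\Gamma_g)\ge\xi^2\lambda/2.
\]
Finally, $\tail_k(\Gamma)^2\le kr\lambda^2+\tail_{kr}(\Gamma)^2\le\poly(k,r)\theta^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:subspace} -- Gaussian Kernel]
Use Theorem~\ref{thm:general} with constant $\epsilon$ to write $K=YY^T+E$, where $Y\in\R^{n\times k}$ and $\norm E_F\le2\tau$. Put $R_1=2\ln(2n^2)$.

\emph{Step 1: covering most of the points.} By (F4), we have estimates of all squared distances that lie between one and two times their true values. Start with $F=\{1,\dots,n\}$ and repeat the following $O(k+\log(n+d))$ times. Draw a center $j\in F$ with probability proportional to $\omega_j=\norm{YY^Te_j}^2$. Then delete from $F$ all points at estimated squared distance at most $2R_1$ from it. Stop early if $\sum_{j\in F}\omega_j=0$.

Distinct centers $j,j'$ are at squared distance more than $R_1$. Hence
\[
(Ke_j)^T(Ke_{j'})\le ne^{-R_1/2}=\frac1{2n}.
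\]
Since $\norm{Ke_j}\ge1$, the normalized columns of the centers have a Gram matrix of norm at most $3/2$. Their squared projections on the range of $Y$ therefore sum to at most $3k/2$.

Call $j$ good if $\norm{Ee_j}^2\le\omega_j/16$. Then $\norm{Ke_j}\ge3\norm{Ee_j}$, so its squared projection is at least $8/9$. Thus there are fewer than $2k$ good centers. As long as $\sum_{j\in F}\omega_j>32\norm E_F^2$, each draw is good with probability at least $1/2$. So with high probability the final $F$ has $\sum_{j\in F}\omega_j\le32\norm E_F^2$, which gives
\begin{align}\label{eq:far}
\norm{K_{FF}}_F\le7\norm E_F\le14\tau.
\end{align}

\emph{Step 2: a first subspace.} By (F1) and (F2), sample $\tilde O(k)$ further points so that $\Sigma\preceq2\Phi^TSS^T\Phi+\mu I$, where $K=\Phi\Phi^T$ and $\mu\le\sqrt n\,\tau$. This inequality does not depend on the choice of $\Phi$. Let $V_0$ be an orthonormal basis for the span of these points and the centers. Denote the associated matrices by $U_0,G_0,K_0^0,K_0^+$.

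Take $\Phi=[\Phi^0,\Phi^+]$, with blocks that factor $K_0^0$ and $K_0^+$. The rows of $\Phi^+$ vanish at the sampled points. Restricting the inequality to the second block gives $\norm{K_0^+}_2\le\sqrt n\,\tau$.

\emph{Step 3: weighted PCA.} Restrict all matrices to the complement $\bar F$ of $F$, where the rows of $U_0$ have squared norm at most $2R_1$. With $K^{(j)}=K_0^0\circ(2G_0)^{\circ j}/j!$, for any $J\ge1$ we have
\[
2K\circ G_0=\sum_{j\ge1}jK^{(j)}\preceq JK+\sum_{j>J}jK^{(j)}.
\]
Put $x=2(G_0)_{ii}\le4R_1$. The $i$th diagonal entry of the last sum is
\[
xe^{-x}\sum_{j\ge J}\frac{x^j}{j!}\le(1-e^{-x})\,2^{-J}e^{2x}\le n^{-2}(K_0^+)_{ii}
\]
for a suitable $J=O(\log n)$. That sum is therefore PSD with trace at most $\tau$, and $\tail_k(2K\circ G_0)\le(J+1)\tau$. Also $\norm{E\circ G_0}_F\le4R_1\tau$. Hence
\[
\tail_k(YY^T\circ G_0)=O(\tau\log n).
\]

Apply Lemma~\ref{lem:pca} with $X=U_0$. Computing $\Gamma\Omega$ takes $O(1)$ sparse products and $(n+d)\pp$ further time. Add its range, which is orthogonal to $V_0$, to obtain $V$. Then $G=U_0\bar\Pi U_0^T$, and \eqref{eq:derivative} gives
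\[
\norm{K^+_{\bar F\bar F}}_F\le2\norm{YY^T\circ G}_F+2\norm{E\circ G}_F\le\poly(k,\log n)\,\tau.
\]
Finally, since $0\preceq K^+\preceq K$, we have $\norm{K^+}_F\le\norm{K^+_{\bar F\bar F}}_F+\norm{K_{FF}}_F$. Now use \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:subspace} -- Polynomial Kernel]
\emph{Step 1: a subspace of dimension $\poly(k)$.} Consider the symmetric tensor $\sum_ia_i^{\otimes2q}$. As a $d^q\times d^q$ matrix $\Sigma$, it has the same non-zero eigenvalues as $K$. Let $\Pi$ project onto the top $k$ eigenvectors of $\Sigma$, and let $M$ be the same tensor as a $d^{2q-1}\times d$ matrix.

On $(\R^d)^{\otimes(2q-1)}$, let $\Pi_1$ apply $\Pi$ to the first $q$ factors and let $\Pi_2$ apply it to the last $q$. By symmetry, $\norm{\bar\Pi_1M}_F=\norm{\bar\Pi_2M}_F=\tau$. So $\norm{M-\Pi_1\Pi_2M}_F\le2\tau$.

The two projections share one factor. Let $\varrho_1,\varrho_2$ be the partial traces of the two copies of $\Pi$ onto that factor. These are PSD with trace at most $k$, so
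\[
\norm{\Pi_1\Pi_2}_F^2=\tr(\varrho_1\varrho_2)\le k^2.
\]
Hence $\Pi_1\Pi_2=B+E$, with $B$ of rank at most $4k^2$ and $\norm E_2\le1/2$. It follows that $\norm{M-(I-E)^{-1}BM}_F\le4\tau$, and so $\tail_{4k^2}(M)\le4\tau$.

We have $M^T=A^T\Psi$, where $\Psi$ has rows $a_i^{\otimes(2q-1)}$. Let $\Omega_0$ be a TensorSketch with $\poly(k)$ columns \cite{ANW14}. Then $\Psi\Omega_0$ can be computed in time $O(\nnz(A))+n\poly(k)$. With probability $0.999$, the projection $\Pi_0$ onto the range of $B_0=A^T\Psi\Omega_0$ satisfies $\norm{M\bar\Pi_0}_F=O(\tail_{4k^2}(M))$. Put $A_0=A\Pi_0$. By symmetry again,
\begin{align}\label{eq:polyzero}
\norm{K-(A_0A_0^T)^{\circ q}}_F
=\norm{(I-\Pi_0^{\otimes q})\Sigma(I-\Pi_0^{\otimes q})}_F
\le q\norm{M\bar\Pi_0}_F=O(\tau).
\end{align}

\emph{Step 2: the weights.} We cannot afford to form $B_0$, but we only need the norms $\norm{\Pi_0a_i}$. We estimate them as one estimates leverage scores \cite{DMMW12}. For a CountSketch $\Omega_1$ of width $\poly(k)$, compute $\Omega_1^TB_0=(A\Omega_1)^T(\Psi\Omega_0)$. With probability $0.999$, $\Omega_1$ is a subspace embedding for $B_0$ \cite{CW13}. It then yields $R$ such that $B_0R$ has the range of $B_0$ and singular values in $[1/2,2]$.

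For a normalized Gaussian $\Omega_2$ with $O(\log(n+d))$ columns, the rows of $AB_0R\Omega_2$ have norms $\Theta(\norm{\Pi_0a_i})$ with high probability. Multiplying from right to left takes input sparsity time.

\emph{Step 3: weighted PCA.} Let $y_i=(\Pi_0a_i)^{\otimes(q-1)}$, viewed as a vector of dimension $\poly(k)$. Then $YY^T\circ AA^T\preceq K$. Lemma~\ref{lem:pca} with $X=A$ gives $V$ with $O(k)$ columns and $\norm{YY^T\circ G}_F\le\poly(k)\tau$. Moreover,
\[
0\preceq\big((AA^T)^{\circ(q-1)}-YY^T\big)\circ G\preceq K-YY^T\circ AA^T\preceq K-(A_0A_0^T)^{\circ q}.
\]
The lemma follows from \eqref{eq:derivative} and \eqref{eq:polyzero}.
\end{proof}

\subsection{Multiplying by the remainder}

To use Lemma~\ref{lem:skeleton} on a block $H$ of $K^+$, we must estimate $HSZ$ from sampled columns. Coordinates that are rare among the sampled points are cheap to handle exactly. The other coordinates are few, so we can sketch them and use dense multiplication. However, sketching raises the variance, which calls for more samples, and more samples make fewer coordinates rare. A pigeonhole argument breaks this circle.

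\begin{lemma}[Approximate multiplication]\label{lem:multiply}
Let $V$ have $k'=\tilde O(k)$ columns, with $V$ and $P$ known. Let $H$ be a principal submatrix of $K^+$ within one sparsity class, and draw $(S,Z)$ from Lemma~\ref{lem:skeleton} for $H$. Suppose that $M=W\circ G^{\circ q}\preceq H$, where $q\ge1$ is a constant and $W$ is PSD with entries computable in time $\pp$. For any $\eta$ with $1/\eta\le\pp$, we can compute $Y$ with
\[
\norm{Y-MSZ}_F\le\eta\norm H_F
\]
with probability $1-\eta$, using $\tilde O(1)$ sparse products and input sparsity time.
\end{lemma}
\begin{proof}
Let $H$ have $n'$ rows, each with at most $s$ non-zeros in $A$, where $n's\le z$. Let $r$ be the number of columns of $Z$. Let $R$ be a large integer multiple of $k'+\lceil r/\eta^4\rceil$. Put $t_0=R$ and $t_\ell=t_{\ell-1}^{4q}$ for $1\le\ell\le q$. All of these are at most $\pp$.

If $\min(n',s)<t_q^7$, we can compute $R$ columns of $M$ exactly in time $(n+d)\pp$, and (F3) and \eqref{eq:frob} finish the proof. So assume $n',s\ge t_q^7$.

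\emph{Levels.} Draw a data point by drawing a copy of $(S,Z)$ and then one column of $S$ as in (F3). Let $f_l$ be the probability that this point is non-zero in coordinate $l$. Let $\hat f_l$ be the empirical frequency over $O(t_q\log(n+d))$ independent draws, all independent of the pair $(S,Z)$ in the statement. Then $\sum_l\hat f_l\le s$. By a Chernoff bound, with high probability $f_l\le2\hat f_l+1/t_q$ for all $l$. We condition on these draws.

The \emph{level} of coordinate $l$ is the least $\ell$ with $\hat f_l\ge1/t_\ell$, or $q+1$ if there is none. Write $G=\sum_{\ell=0}^{q+1}U_\ell U_\ell^T$, where $U_\ell$ holds the columns of $U$ at level $\ell$. Then $M$ is a sum of $(q+2)^q$ PSD terms
\[
M'=W\circ U_{\ell_1}U_{\ell_1}^T\circ\dots\circ U_{\ell_q}U_{\ell_q}^T\preceq H,
\]
which we treat separately. Some $\ell\in\{0,\dots,q\}$ is missing from $\ell_1,\dots,\ell_q$. Put $t=t_\ell$. Call a factor \emph{rare} if its level is above $\ell$, and \emph{common} if it is below.

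A common factor $XX^T$ involves at most $d'=st_{\ell-1}$ coordinates. Replace each one by $X\Omega\Omega^TX^T$, with an independent CountSketch of width $w=\lceil s/R\rceil$. Call the resulting matrix $\tilde M$. Our estimate of $M'SZ$ is $\tilde MSTT^TZ$, where $T$ takes $t$ samples as in (F3).

\emph{Time.} We need $t$ columns of each factor. Write $X=A'-PV'^T$, where $A'$ and $V'$ are $A$ and $V$ restricted to the coordinates of the factor.

For a common factor, $X\Omega$ costs $O(z+dk'+n'wk')=O(z+dk')$. Apply (F5) with $\xi=(4q)^{-q}$, so that $t^\xi\le R$. The $t$ columns then cost $O(n'wR)=O(z)$.

For a rare factor, compute $A'V'$ with $\tilde O(1)$ sparse products, and compute $V'^TV'$. An entry of $XX^T$ then costs $\pp$, given the same entry of $A'A'^T$. Each non-zero of $A'$, say in coordinate $l$, meets $tf_l\le3$ sampled points in expectation. So the $t$ columns of $A'A'^T$ cost $O(z+n't+dt)$ in expectation.

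\emph{Sketching error.} Consider one replacement, from $M_1=W_1\circ XX^T$ to $M_2=W_1\circ X\Omega\Omega^TX^T$, where $W_1$ is the PSD product of the other factors. Let $x_i$ be the rows of $X$, and put $D=\diag(\norm{x_i})$.

The numbers $(x_i^Tx_j)^2-\norm{x_i}^2\norm{x_j}^2/d'$ form the Gram matrix of the matrices $x_ix_i^T-\norm{x_i}^2I/d'$. Its inner product with the PSD matrix $W_1\circ W_1$ is non-negative. This gives a weighted form of the Welch bound \cite{Wel74}:
\[
\norm{DW_1D}_F^2\le d'\norm{M_1}_F^2.
\]
By (F4), conditioned on $M_1$,
\begin{align}\label{eq:growth}
\E M_2=M_1,\qquad \E\norm{M_2}_F^2\le\beta\norm{M_1}_F^2,\qquad\text{where }\beta=1+2d'/w\le t_{\ell-1}^3.
\end{align}
For a fixed vector $y$, put $v_i=\sum_j(W_1)_{ij}y_jx_j$. The $i$th entry of $(M_2-M_1)y$ is $x_i^T(\Omega\Omega^T-I)v_i$. Since $W_1D^2W_1\preceq\norm{DW_1D}_2W_1$,
\[
\E\norm{(M_2-M_1)y}^2\le\frac2w\sum_i\norm{x_i}^2\norm{v_i}^2
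=\frac2w\,y^T(W_1D^2W_1\circ XX^T)y
\le\frac{2\sqrt{d'}}w\norm{M_1}_F\;y^TM_1y.
\]

Fix $(S,Z)$ satisfying Lemma~\ref{lem:skeleton}(c), and sum over the columns $y$ of $SZ$. Averaging over the earlier replacements, \eqref{eq:growth} gives
\[
\E\norm{M_1}_F\le\beta^{q/2}\norm H_F,\qquad
\E\tr(Z^TS^TM_1SZ)=\tr(Z^TS^TM'SZ)\le2r\norm H_F.
\]
Since $t_{\ell-1}\beta^q\le t$ and $s\ge t_q^7$, we have $\beta^{q/2}\sqrt{d'}/w\le R\sqrt{t/s}\le R^{-2}$. By Jensen's inequality and Cauchy--Schwarz,
\[
\E\norm{(M_2-M_1)SZ}_F\le\frac{2\sqrt r}R\norm H_F.
\]
There are at most $q$ replacements.

\emph{Sampling error.} The matrix $\tilde M$ is independent of $S$. By \eqref{eq:growth}, $\E\norm{\tilde M}_F^2\le(t/R)\norm H_F^2$. This also holds when $\ell=0$, since then there is no common factor and $t=R$. By (F3) and \eqref{eq:frob},
\[
\E\norm{\tilde MSTT^TZ-\tilde MSZ}_F^2\le\frac rR\norm H_F^2.
\]
Summing over all terms and applying Markov's inequality proves the lemma.
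\end{proof}

\subsection{The full algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compute $V$ by Lemma~\ref{lem:subspace}, and compute $P=AV$. We may assume $\kappa\ge1$. Let $\eta$ be a small multiple of $\epsilon/(kL\kappa^2)$, and put $r=k+\lceil\eta^{-2}\rceil$. We use Lemma~\ref{lem:skeleton} with rank $r$ and accuracy $\eta^2$. For a matrix of order less than $r$, we simply take the projection to be the identity.

\emph{The matrix $K^0$.} We have $\tail_k(K^0)\le\tau$ and $\lambda_{r+1}(K^0)\le\eta\tau$. Its entries cost $\pp$, so the regression in (F3) takes time $n\pp$. By Lemma~\ref{lem:skeleton}(a,b) and \eqref{eq:spectral}, with probability $0.99$ we obtain a projection $\Pi^0$ with
\[
\norm{(I-\Pi^0)K^0}_2=O(\eta\tau).
\]

\emph{Diagonal blocks of $K^+$.} We partition the rows into at most $2L$ groups. For the block $H$ of each group, we will estimate $HSZ$ to error $O(\eta)\norm H_F$ with probability $1-O(\eta)$. For the polynomial kernel, the groups are the sparsity classes, and we apply Lemma~\ref{lem:multiply} to each of the $q$ terms of $K^+$.

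For the Gaussian kernel, put $\zeta=\eta^2$ and $R_0=\ln(n/\zeta)$. Split each class according to whether $\norm{u_i}^2\le R_0$. In each group we find a matrix $\tilde N$, independent of $S$ and with entries costing $\pp$, such that
\begin{align}\label{eq:linearize}
\norm{H-M-\tilde N}_F=O(\zeta)\norm H_F.
\end{align}
Here $M=2K^0\circ G$ if the group has $\norm{u_i}^2\le R_0$, and $M=0$ otherwise.

In the first case, put $x=2u_i^Tu_j$, so that $H_{ij}=K^0_{ij}(e^x-1)$ and $M_{ij}=K^0_{ij}x$. Sketches $U\Omega=A\Omega-P(V^T\Omega)$ give an estimate $\tilde x$ with $|\tilde x-x|\le\zeta/2$, by (F4). Set
\[
\tilde N_{ij}=\begin{cases}0&\text{if }|\tilde x|\le\zeta,\\ K^0_{ij}(e^{\tilde x}-1-\tilde x)&\text{otherwise.}\end{cases}
\]
If $|\tilde x|\le\zeta$, then $|e^x-1-x|=O(\zeta)|e^x-1|$. Otherwise $|x|\ge\zeta/2$, and the derivative of $e^y-1-y$ has magnitude at most $5|e^x-1|$ for $y$ between $x$ and $\tilde x$. Either way the error is $O(\zeta)|H_{ij}|$.

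In the second case, $K^0_{ij}\le(\zeta/n)^2$ and $\norm H_F\ge1/2$. Estimate $v=\norm{a_i-a_j}^2$ by $\tilde v$ with relative error $\zeta/R_0$, and set $\tilde N_{ij}=e^{-\tilde v}$. If $v\le2R_0$, this is $(1\pm O(\zeta))K_{ij}$. Otherwise both it and $K_{ij}$ are at most $\zeta/n$. This proves \eqref{eq:linearize}.

Now estimate $MSZ$ by Lemma~\ref{lem:multiply}. Since $\norm{\tilde N}_F=O(\norm H_F)$, we can estimate $\tilde NSZ$ from $\pp$ columns by (F3). The term left over in \eqref{eq:linearize} is controlled by \eqref{eq:frob} and Markov's inequality.

For both kernels, Lemma~\ref{lem:skeleton}(b) and \eqref{eq:spectral} now give, for each block, a projection $\Pi_H$ with
\[
\norm{(I-\Pi_H)H}_2=O(\eta\kappa\tau).
\]

\emph{Combining the pieces.} Let $\Pi^+$ be the direct sum of the $\Pi_H$. The spectral norm of a PSD matrix is at most the sum of the norms of its diagonal blocks. Hence
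\[
\norm{(I-\Pi^+)K^+}_2^2\le\norm{K^+}_2\,\norm{(I-\Pi^+)K^+(I-\Pi^+)}_2=O(L\eta\kappa^2\tau^2).
\]
Let $Q$ be an orthonormal basis for the sum of the ranges of $\Pi^0$ and $\Pi^+$. By the choice of $\eta$, $\norm{(I-QQ^T)K}_2^2\le\epsilon\tau^2/k$. Therefore
\[
\norm{K-QQ^TK_k}_F^2=\tau^2+\norm{(I-QQ^T)K_k}_F^2\le(1+\epsilon)\tau^2.
\]
So Lemma~\ref{lem:finish} applies, with $\Pi$ projecting onto a $k$-dimensional subspace of the range of $Q$ that contains the columns of $QQ^TK_k$. Rescaling $\epsilon$ gives the guarantee. The failure probabilities sum to less than $1/10$, and we have used $\tilde O(1)$ sparse products.
\end{proof}

\section{Conclusion}

For Gaussian and polynomial kernels, the sparse product identified in \cite{MW17a} is the only obstacle to input sparsity time, at every accuracy $\epsilon$. Every non-degenerate kernel faces this obstacle, and for constant $\epsilon$ faces no other.

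Three questions remain. We do not know whether the factor $1/\epsilon$ can be removed for the Laplace and Mat\'ern kernels. For rough radial kernels, our reduction needs tall matrices, and there is a gap between the hard factors $n^{1/4-\gamma}$ and the easy factor $O(n\sqrt{\log 2k})$. Finally, our additive term is a polynomial of large degree, which grows as $q^{O(q)}$ for the polynomial kernel. A practical algorithm would need to reduce it.

\begin{thebibliography}{DMMW12}
\small

\bibitem[AKK+20]{AKK20} T. Ahle, M. Kapralov, J. Knudsen, R. Pagh, A. Velingker, D. Woodruff, and A. Zandieh. Oblivious sketching of high-degree polynomial kernels. \emph{SODA}, 2020.

\bibitem[ANW14]{ANW14} H. Avron, H. Nguyen, and D. Woodruff. Subspace embeddings for the polynomial kernel. \emph{NIPS}, 2014.

\bibitem[AV26]{AV26} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

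\bibitem[BCW20]{BCW20} A. Bakshi, N. Chepurko, and D. Woodruff. Robust and sample optimal algorithms for PSD low-rank approximation. \emph{FOCS}, 2020.

\bibitem[BIS17]{BIS17} A. Backurs, P. Indyk, and L. Schmidt. On the fine-grained complexity of empirical risk minimization: kernel methods and neural networks. \emph{NIPS}, 2017.

\bibitem[Cop82]{Cop82} D. Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 11, 1982.

\bibitem[CW13]{CW13} K. Clarkson and D. Woodruff. Low rank approximation and regression in input sparsity time. \emph{STOC}, 2013.

\bibitem[CW17]{CW17} K. Clarkson and D. Woodruff. Low-rank PSD approximation in input-sparsity time. \emph{SODA}, 2017.

\bibitem[DMM08]{DMM08} P. Drineas, M. Mahoney, and S. Muthukrishnan. Relative-error CUR matrix decompositions. \emph{SIAM J. Matrix Anal. Appl.}, 30, 2008.

\bibitem[DMMW12]{DMMW12} P. Drineas, M. Magdon-Ismail, M. Mahoney, and D. Woodruff. Fast approximation of matrix coherence and statistical leverage. \emph{JMLR}, 13, 2012.

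\bibitem[Fre79]{Fre79} R. Freivalds. Fast probabilistic algorithms. \emph{MFCS}, 1979.

\bibitem[Gon85]{Gon85} T. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.}, 38, 1985.

\bibitem[Gu15]{Gu15} M. Gu. Subspace iteration randomization and singular value problems. \emph{SIAM J. Sci. Comput.}, 37, 2015.

\bibitem[HMT11]{HMT11} N. Halko, P.-G. Martinsson, and J. Tropp. Finding structure with randomness. \emph{SIAM Review}, 53, 2011.

\bibitem[MM15]{MM15} C. Musco and C. Musco. Randomized block Krylov methods for stronger and faster approximate singular value decomposition. \emph{NIPS}, 2015.

\bibitem[MM17]{MM17} C. Musco and C. Musco. Recursive sampling for the Nystr\"om method. \emph{NIPS}, 2017. arXiv:1605.07583.

\bibitem[MW17a]{MW17a} C. Musco and D. Woodruff. Is input sparsity time possible for kernel low-rank approximation? \emph{NIPS}, 2017. arXiv:1711.01596.

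\bibitem[MW17b]{MW17b} C. Musco and D. Woodruff. Sublinear time low-rank approximation of positive semidefinite matrices. \emph{FOCS}, 2017. arXiv:1704.03371.

\bibitem[Sch38]{Sch38} I. J. Schoenberg. Metric spaces and completely monotone functions. \emph{Ann. of Math.}, 39, 1938.

\bibitem[Sch42]{Sch42} I. J. Schoenberg. Positive definite functions on spheres. \emph{Duke Math. J.}, 9, 1942.

\bibitem[SSWZ23]{SSWZ23} T. Sarl\'os, X. Song, D. Woodruff, and Q. Zhang. Hardness of low rank approximation of entrywise transformed matrix products. \emph{NeurIPS}, 2023.

\bibitem[Str69]{Str69} V. Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.}, 13, 1969.

\bibitem[Tro12]{Tro12} J. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.

\bibitem[Wel74]{Wel74} L. Welch. Lower bounds on the maximum cross correlation of signals. \emph{IEEE Trans. Inform. Theory}, 20, 1974.

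\bibitem[WZ20]{WZ20} D. Woodruff and A. Zandieh. Near input sparsity time kernel embeddings via adaptive sampling. \emph{ICML}, 2020.

\bibitem[WZ22]{WZ22} D. Woodruff and A. Zandieh. Leverage score sampling for tensor product matrices in input sparsity time. \emph{ICML}, 2022.

\bibitem[YZ05]{YZ05} R. Yuster and U. Zwick. Fast sparse matrix multiplication. \emph{ACM Trans. Algorithms}, 1, 2005.

\end{thebibliography}

\appendix

\section{Input sparsity time for rough radial kernels}\label{app:rough}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
By Schoenberg's theorem for radial kernels \cite{Sch38}, $f(x)=\int e^{-tx^2}d\mu(t)$ for a finite positive measure $\mu$ on $[0,\infty)$. Put $h=f(0)-f$. The hypothesis says that
\begin{align}\label{eq:rough}
h(y)/y\le\Lambda\,h(x)/x\qquad\text{for }0<x\le y,
\end{align}
and $\Lambda\ge1$ by continuity.

By (F4), we have estimates of all distances that lie between one and two times their true values. Using these estimates, choose $k$ centers by farthest-first traversal \cite{Gon85}, and assign each point $a_i$ to its nearest center $c(i)$. Let $\rho$ be the largest estimated distance from a point to its center. Output a factorization of
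\[
\tilde K_{ij}=\psi(c(i),c(j)),
\]
which is PSD of rank at most $k$. This takes time $\tilde O(\nnz(A)+nk+dk^2+k^3)$. If $\rho=0$ the output is exact, so assume $\rho>0$.

Since $h(\sqrt v)$ is concave, \eqref{eq:rough} gives $h'(x)\le2h(x)/x\le2\Lambda h(\rho)/\rho$ for $x\ge\rho$. Moving the points to their centers changes each distance by at most $2\rho$. It thus changes each entry by at most $(1+4\Lambda)h(\rho)$, and
\[
\norm{K-\tilde K}_F\le5\Lambda nh(\rho).
\]

It remains to bound $\norm{K-K_k}_F$ from below. Put $m(x)=\mu([x^{-2},\infty))$. Split the integral for $h(x)$ at $t=(4\Lambda x)^{-2}$. Using $1-e^{-y}\le y\le2(1-e^{-y})$ on $[0,1]$, and then \eqref{eq:rough}, we get
\[
h(x)\le m(4\Lambda x)+\frac{2h(4\Lambda x)}{(4\Lambda)^2}\le m(4\Lambda x)+\frac{h(x)}2.
\]
So $m(4\Lambda x)\ge h(x)/2$.

The centers and the farthest point are $k+1$ points at mutual distance at least $\rho/2$. Put $x_0=\rho/(2\sqrt{\ln2k})$. For $t\ge x_0^{-2}$, the matrix $e^{-t\norm{a_i-a_j}^2}$ on these points has off-diagonal entries at most $1/(2k)$, so it is at least $I/2$. Integrating over $t$ and using interlacing,
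\[
\norm{K-K_k}_F\ge\lambda_{k+1}(K)\ge\frac{m(x_0)}2\ge\frac14\,h\Big(\frac{x_0}{4\Lambda}\Big)\ge\frac{h(\rho)}{32\Lambda^2\sqrt{\ln2k}}.
\]
The approximation factor is therefore at most $160\Lambda^3n\sqrt{\ln2k}$.
\end{proof}

\end{document}
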